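# The sharp Sobolev threshold for the higher-order nonlinear Schrödinger equation on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $p>0$ we prove that the third-order Schrödinger equation with nonlinearity $|u|^pu$ and nonhomogeneous boundary data is locally well-posed in $H^s(\mathbb R_+)$ for
$$\max\Big\{-\frac{p}{p+1},\ -\frac14,\ \frac12-\frac3p\Big\}\le s<\frac12 .$$
The lower endpoint is included, and no smallness is assumed. We also prove that the lower bound is sharp for every $p$. The results hold for both signs of the third-order dispersion and on the whole line.

## 1. Introduction

Let $\alpha,\delta\in\mathbb R$, $\beta\in\mathbb R\setminus\{0\}$, $\kappa\in\mathbb C\setminus\{0\}$ and $p>0$. We study
$$
\begin{aligned}
&iu_t+i\beta u_{xxx}+\alpha u_{xx}+i\delta u_x=\kappa|u|^pu\quad\text{in }\Omega\times(0,T),\\
&u(\cdot,0)=u_0,\qquad \partial_x^ju(0,\cdot)=g_j\quad(j\in J),
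\end{aligned}\tag{1.1}
$$
in three settings:

- $\Omega=\mathbb R_+$, $\beta>0$, $J=\{0\}$;
- $\Omega=\mathbb R_+$, $\beta<0$, $J=\{0,1\}$;
- $\Omega=\mathbb R$, $J=\emptyset$.

### Previous results

For $\beta>0$, Alkın, Mantzavinos and Özsarı [1] proved local well-posedness for $(u_0,g_0)\in H^s\times H^{(s+1)/3}$ when
$$0\le s<\tfrac12,\qquad 1\le p\le \tfrac6{1-2s},\tag{1.2}$$
with small initial data in the critical case $p=6/(1-2s)$. They also treated $\frac12<s\le2$. In [2] they obtained the same low-regularity range, with the same smallness condition, for $\beta<0$. To my knowledge, (1.2) is the best known range below $s=\frac12$ for general powers on the half-line. Faminskii [10] constructed global weak solutions, for data at least in $L^2$, under restrictions on the nonlinearity or the boundary datum.

On the line, Carvajal [5] proved local well-posedness for $p=2$ and $s>-\frac14$. Carvajal and Panthee [6] made these solutions global for real $\kappa$. As recalled in [6], the cubic flow is not $C^3$ for $s<-\frac14$. For cubic equations of *even* order on the half-line, endpoint results at negative regularity were obtained by Xie and Li [16], following Himonas and Yan.

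### Results

Sobolev spaces on intervals are spaces of restrictions, with the quotient norm. The data $d=(u_0,(g_j)_{j\in J})$ belong to
$$\mathcal D^s=H^s(\Omega)\times\prod_{j\in J}H^{(s+1-j)/3}(0,1),$$
whose norm we write $\|d\|_s$. For $0<T\le1$, let $Z^s_T$ be the space of $u\in C([0,T];H^s(\Omega))$ such that
$$\partial_x^ju\in C_0\big(\overline\Omega;H^{(s+1-j)/3}(0,T)\big),\qquad j=0,1 .$$
Here $C_0$ means continuous and tending to zero as $|x|\to\infty$. Put
$$s_*=\max\Big\{-\frac{p}{p+1},-\frac14,\frac12-\frac3p\Big\},\qquad X_T=L^{r_*}_x\big(\Omega;L^{q_*}_t(0,T)\big),$$
with exponents given by the following table.

| range of $p$ | $s_*$ | $r_*$ | $q_*$ |
|---|---|---|---|
| $0<p\le\frac13$ | $-\frac p{p+1}$ | $2(p+1)$ | $2$ |
| $\frac13\le p\le1$ | $-\frac14$ | $\frac83$ | $2$ |
| $1\le p\le4$ | $-\frac14$ | $\frac43(p+1)$ | $p+1$ |
| $p\ge4$ | $\frac12-\frac3p$ | $\frac{10p(p+1)}{9p-6}$ | $\frac{10p(p+1)}{7p+12}$ |

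A *solution* on $[0,T]$ is a function $u\in Z^{s_*}_T\cap X_T$ that satisfies the equation in distributions and has the prescribed traces. The nonlinearity is locally integrable because $r_*,q_*\ge p+1$.

**Theorem 1.** *Let $p>0$ and $s_*\le s<\frac12$. In each of the three settings the following hold.*

1. *On any interval $[0,T]$, $T\le 1$, there is at most one solution with given data.*
2. *Every $d\in\mathcal D^s$ has a neighbourhood $\mathcal U$ and a time $T>0$ such that all data in $\mathcal U$ have a solution in $Z^s_T\cap X_T$.*
3. *The solution map $\mathcal U\to Z^s_T$ is Lipschitz if $s\le p$, and Hölder continuous if $s>p$.*
4. *Except in the scaling-critical case $p\ge4$, $s=s_*$, one may take for $\mathcal U$ any ball centred at $0$. Thus $T$ depends only on $\|d\|_s$.*

**Theorem 2.** *Let $p>0$ and $s<s_*$. In each of the three settings, each conclusion below holds for suitable times $t_n\to0^+$ and solutions $u_n,\tilde u_n$ on $[0,t_n]$ with data $d_n,\tilde d_n\in\mathcal D^{s_*}$.*

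*(a) If $\kappa$ is real and $\varepsilon>0$ is given, then $\|d_n\|_s,\|\tilde d_n\|_s\le\varepsilon$ and $\|d_n-\tilde d_n\|_s\to0$, but*
$$\liminf\|u_n(t_n)-\tilde u_n(t_n)\|_{H^s}>0 .$$

*(b) For any $\kappa\ne0$, we have $0<\|d_n\|_s\to0$ but*
$$\|u_n(t_n)-u_n^{\rm lin}(t_n)\|_{H^s}\gtrsim\|d_n\|_s,$$
*where $u_n^{\rm lin}$ solves the linear problem with data $d_n$.*

*(c) If $p<2$ and $s<-\frac p{p+1}$, then for any $\kappa\neq0$ we have $\|d_n\|_s\to0$ but $\|u_n(t_n)\|_{H^s}\to\infty$.*

Compared with [1, 2], Theorem 1 reaches negative regularity for every $p<6$, covers $0<p<1$, and removes the smallness condition in the critical case. On the line it includes the cubic endpoint $s=-\frac14$, which is not covered by [5, 6].

Theorem 2 shows that below $s_*$ the flow is not differentiable at zero and, for real $\kappa$, is not uniformly continuous on any ball centred at zero. It does not exclude a merely continuous flow, except in case (c). Nothing new is claimed for $s\ge\frac12$.

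### Method

We treat $x$ as the evolution variable. A Laplace transform in time, as in [3], produces three damped semigroups. Their damping supplies estimates outside the scale-invariant range, and this lets us close the argument in Lebesgue norms without differentiating the nonlinearity when $s\le p$.

The use of $L^r_xL^q_t$ norms follows Kenig, Ponce and Vega [12] and, on the half-line, Colliander and Kenig [9]. We adapt the maximal estimate of Kenig and Ruiz [13] and the argument of Christ and Kiselev [8]. Theorem 2 uses the small-dispersion method of Christ, Colliander and Tao [7], and resonant creation of a zero mode, an idea used by Carles, Dumas and Sparber [4].

## 2. Preliminaries

### Reduction

Put $\xi_0=\alpha/(3\beta)$ and $\tau_0=\beta\xi_0^3-\alpha\xi_0^2-\delta\xi_0$. The substitution
$$u(x,t)=e^{i(\xi_0x+\tau_0t)}v(x/\beta^{1/3},t),$$
with the real cube root, turns the equation into
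$$\mathcal Lv:=v_t+v_{xxx}+cv_x=F(v),\qquad F(z)=-i\kappa|z|^pz,\tag{2.1}$$
with $c\in\mathbb R$. The scaling $\rho^{3/p}v(\rho x,\rho^3t)$ replaces $c$ by $c\rho^2$, so we may assume $|c|\le1$. These changes preserve our spaces, up to equivalent norms and a fixed change of the unit of time.

From now on we study (2.1) with $(\Omega,J)$ equal to $(\mathbb R_+,\{0\})$, $(\mathbb R_-,\{0,1\})$ or $(\mathbb R,\emptyset)$. All constants are uniform in $|c|\le1$. We write $S(t)$ for the free group on the line, with symbol $e^{it(\xi^3-c\xi)}$. We will use the identity
$$2\operatorname{Re}(\bar v\,\mathcal Lv)=\partial_t|v|^2+\partial_x\big(2\operatorname{Re}(\bar vv_{xx})-|v_x|^2+c|v|^2\big).\tag{2.2}$$

### Standard facts

Let $1=\sum_N\chi_N(\tau)$, $N=1,2,4,\dots$, be a smooth Littlewood–Paley partition with $\langle\tau\rangle\sim N^3$ on the support of $\chi_N$. Write $h_N=\chi_N(D_t)h$. We use the following facts; see [14, 15].

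**(F1)** For $|\sigma|<\frac12$, multiplication by the indicator of an interval is bounded on $H^\sigma(\mathbb R)$, uniformly in the interval. In particular, extension by zero is bounded.

**(F2)** For $|s|<1$, real interpolation between $H^{-1}(\mathbb R_+)$ and $H^1(\mathbb R_+)$ gives, for any sequence $(v^N)$,
$$\Big\|\sum_N v^N\Big\|_{H^s}^2\lesssim\sum_N N^{2s}\big(N\|v^N\|_{H^{-1}}+N^{-1}\|v^N\|_{H^1}\big)^2 .$$

**(F3)** For $2\le r\le\infty$ and $2\le q<\infty$, the Littlewood–Paley and Minkowski inequalities give $\|v\|_{L^r_xL^q_t}^2\lesssim\sum_N\|v_N\|^2_{L^r_xL^q_t}$.

**(F4)** (Van der Corput.) If $\phi$ is real, $\phi'$ is monotone and $|\phi^{(l)}|\ge\Lambda$ on an interval $I$, with $l=1$ or $2$, then
$$\Big|\int_Ie^{i\phi}\psi\Big|\lesssim\Lambda^{-1/l}\big(\|\psi\|_\infty+\|\psi'\|_1\big).$$

Call $(r,q)$ *admissible* if $2\le r\le\infty$ and $2\le q<\infty$, or if $(r,q)=(4,\infty)$. Define
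$$\gamma(r,q)=\min\Big\{\frac1r+\frac3q-\frac12,\ \ \frac14-\frac2r+\frac3{2q}\Big\}.\tag{2.3}$$
The two entries agree when $\frac2r+\frac1q=\frac12$. The second is strictly smaller exactly when $\frac2r+\frac1q>\frac12$.

### The characteristic roots

**Lemma 3.** *For $\operatorname{Re}\lambda\ge10$, the equation $k^3+ck+\lambda=0$ has three simple holomorphic roots, with $\operatorname{Re}k_0<0<\operatorname{Re}k_1,\operatorname{Re}k_2$ and*
$$|k_j|\sim|k_1-k_2|\sim|\lambda|^{1/3},\qquad|3k_j^2+c|\sim|\lambda|^{2/3}.$$
*On the line $\lambda=10+i\tau$, write any one root as $k=A(\tau)+iB(\tau)$. Then*
$$|A|\gtrsim\langle\tau\rangle^{-2/3},\qquad|A'|\lesssim|A|\langle\tau\rangle^{-1},\tag{2.4}$$
*and, for $|\tau|$ larger than an absolute constant,*
$$|B'|\sim|\tau|^{-2/3},\qquad|B''|\sim|\tau|^{-5/3}.\tag{2.5}$$

*Proof.* Since $|\lambda|\ge10$, every root has $|k|\ge2$. Hence $|k|^3\sim|\lambda|$ and $|3k^2+c|\sim|k|^2$, so the roots are simple and holomorphic on the half-plane. The bound for $k_1-k_2$ follows from $(k_1-k_2)(k_1-k_0)=3k_1^2+c$. No root is purely imaginary, so the signs of the real parts can be read off as $\lambda\to+\infty$.

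On the line $\lambda=10+i\tau$, differentiation in $\tau$ gives
$$k'=\frac{-i}{3k^2+c},\qquad k''=\frac{6k}{(3k^2+c)^3}.$$
In particular $|k'|\lesssim|k|\langle\tau\rangle^{-1}$. The real part of the cubic equation reads
$$A(3B^2-A^2-c)=10,$$
which gives the first bound in (2.4). If $|A|\ge|B|$, the second bound follows from $|A|\sim|k|$. Otherwise $3B^2-A^2-c\sim|k|^2$, and it follows by logarithmic differentiation of the last identity.

As $|\tau|\to\infty$ we have $k^3=-i\tau(1+o(1))$. Therefore $|B|\ge(\frac12-o(1))|k|$, and
$$k'=\frac k{3\tau}(1+o(1)),\qquad k''=-\frac{2k}{9\tau^2}(1+o(1)).$$
This proves (2.5). ∎

## 3. Estimates with $x$ as the evolution variable

For $x\ge0$, let $E_0(x),E_1(x),E_2(x)$ be the Fourier multipliers in $t$ with symbols $e^{xk_0}$, $e^{-xk_1}$, $e^{-xk_2}$, evaluated at $\lambda=10+i\tau$. Let $E$ denote any of these semigroups. After a change of sign if necessary, its symbol is $e^{-x\omega}$, where $\omega=A+iB$ satisfies (2.4), (2.5) and $A>0$.

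**Lemma 4.** *On $\mathbb R_+\times\mathbb R$ we have*
$$\|E(x)h\|_{L^r_xL^q_t}\lesssim\|h\|_{H^{(1-\gamma(r,q))/3}}\quad\text{for admissible }(r,q),\tag{3.1}$$
$$\|E(x)h\|_{C_b(\mathbb R_t;H^s_x)}\lesssim\|h\|_{H^{(s+1)/3}}\quad\text{for }|s|<1,\tag{3.2}$$
$$\|E(x)h\|_{L^6_tL^\infty_x}\lesssim\|h\|_{H^{(s+1)/3}}\quad\text{for }s>0.\tag{3.3}$$
*Estimate (3.1) also holds for the adjoints $E(x)^*$.*

*Proof.* The last assertion follows from (3.1) by the symmetry $h(t)\mapsto\overline{h(-t)}$. By density we may assume $\hat h\in C_c^\infty$.

*Step 1: the pair $(4,\infty)$.* Here $\gamma=-\frac14$, and the norm on the right is $H^{5/12}$. The $TT^*$ kernel of $E(x)\langle D_t\rangle^{-5/12}$ is a constant times $\sum_NK_N$, where
$$K_N(x,y,t)=\int e^{i(t\tau-(x-y)B)}\,e^{-(x+y)A}\langle\tau\rangle^{-5/6}\chi_N(\tau)\,d\tau .$$
Convolution with $|x|^{-1/2}$ maps $L^{4/3}$ to $L^4$. It therefore suffices to show, with $z=|x-y|$, that
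$$\sum_N|K_N(x,y,t)|\lesssim z^{-1/2}.\tag{3.4}$$

For bounded $N$, (2.4) gives exponential decay in $x+y\ge z$, which is enough. For large $N$, treat $\tau>0$ and $\tau<0$ separately. By (2.4), the supremum and the total variation of the amplitude are $O(N^{-5/2})$, uniformly in $x$ and $y$. By (2.5), the second derivative of the phase has size $zN^{-5}$. Thus (F4) gives $|K_N|\lesssim z^{-1/2}$.

We use this bound for the $O(1)$ values of $N$ with $|t|\sim zN^{-2}$. For the other values, the first derivative of the phase is monotone and has modulus $\gtrsim zN^{-2}$. The trivial bound and (F4) then give
$$|K_N|\lesssim\min\{N^{1/2},N^{-1/2}z^{-1}\}.$$
Summing over dyadic $N$ proves (3.4).

*Step 2: the other pairs.* We claim that, for some $\epsilon>0$ and all $2\le r,q\le\infty$,
$$\|e^{\epsilon x/N^2}E(x)h_N\|_{L^r_xL^q_t}\lesssim N^{1-\gamma(r,q)}\|h_N\|_2.\tag{3.5}$$

First restrict to $0\le x\le N^2$. The estimate holds for $(4,\infty)$ by Step 1, and for $(\infty,2)$, where $\gamma=1$, by Plancherel's theorem. Hölder's inequality gives it on the whole segment $\frac2r+\frac1q=\frac12$.

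If $\frac2r+\frac1q<\frac12$, start from the point $(r,q_0)$ of the segment and use Bernstein's inequality in $t$, at the cost $N^{3(1/q_0-1/q)}$. If $\frac2r+\frac1q>\frac12$, start from the point $(r_0,q)$ and use Hölder's inequality in $x$, at the cost $N^{2(1/r-1/r_0)}$. These costs produce exactly the first and second entries of (2.3).

On $[lN^2,(l+1)N^2]$ write $E(x)=E(x-lN^2)E(lN^2)$. By (2.4), $\|E(lN^2)h_N\|_2\le e^{-2\epsilon l}\|h_N\|_2$ for small $\epsilon$. Summing in $l$ proves (3.5), and (F3) then gives (3.1).

*Step 3: proof of (3.2).* The function $v=E(x)h_N$ solves $v_t+10v\pm(v_{xxx}+cv_x)=0$. Integrating (2.2), or its reflection, over $\mathbb R_+\times(-\infty,t)$ gives
$$\|v(t)\|_{L^2(\mathbb R_+)}^2\lesssim\int_{\mathbb R}\big(|v||v_{xx}|+|v_x|^2+|v|^2\big)(0,t')\,dt'\lesssim N^2\|h_N\|_2^2 .$$
Also $v_x=-E(x)\omega(D_t)h_N$ and $v=-\partial_xE(x)\omega(D_t)^{-1}h_N$, with $|\omega|\sim N$. Applying the same bound to these functions gives
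$$\|v(t)\|_{H^1}\lesssim N^2\|h_N\|_2,\qquad\|v(t)\|_{H^{-1}}\lesssim\|h_N\|_2 .$$
Now (F2) gives (3.2).

*Step 4: proof of (3.3).* The fundamental theorem of calculus and Hölder's inequality give
$$\|v\|_{L^6_tL^\infty_x}\lesssim\|v\|_{L^6_{x,t}}^{5/6}\|v_x\|_{L^6_{x,t}}^{1/6}.\tag{3.6}$$
Since $\gamma(6,6)=\frac16$, we obtain $\|E(x)h_N\|_{L^6_tL^\infty_x}\lesssim N\|h_N\|_2$. For $s>0$, summation in $N$ proves (3.3). ∎

Let $G$ be the space-time multiplier with symbol $(10+i\tau-i\xi^3+ic\xi)^{-1}$. It preserves the Schwartz class and inverts $\mathcal L+10$, so
$$Gf(t)=\int_{-\infty}^te^{-10(t-t')}S(t-t')f(t')\,dt'.\tag{3.7}$$

**Lemma 5.** *Let $s\in\mathbb R$, and let $(r,q)$ be admissible with $\gamma(r,q)\ge-s$. Let $\mathcal N$ be one of the following spaces on $\mathbb R^2$:*

*(i) $L^a_xL^b_t$, where the dual pair $(a',b')$ is admissible, $\gamma(a',b')\ge s$ and $a<r$;*

*(ii) $L^2_xH^{s/3}_t$, in which case we put $a=2$.*

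*Then, for Schwartz $f$,*
$$\|Gf\|_{L^r_xL^q_t}+\sum_{j=0}^1\|\partial_x^jGf\|_{L^\infty_xH_t^{(s+1-j)/3}}\lesssim\|f\|_{\mathcal N}.$$

*Proof.* By partial fractions, the symbol of $G$ is $\sum_l(3k_l^2+c)^{-1}(i\xi-k_l)^{-1}$. Thus $G$ is a sum of three operators, each of which has, up to a reflection in $x$, the form
$$Rf(x)=\int_{-\infty}^xE(x-y)M(D_t)f(y)\,dy,\qquad|M(\tau)|\lesssim\langle\tau\rangle^{-2/3}.$$
For $\partial_xG$ each term acquires a factor $k_l=O(\langle\tau\rangle^{1/3})$. So it suffices to bound $Rf$ in $L^\infty_xH^{(s+1)/3}_t$ and in $L^r_xL^q_t$.

The dual of (3.1) for $E^*$ is
$$\Big\|\int_0^\infty E(z)f(z)\,dz\Big\|_{H^{(\gamma(a',b')-1)/3}}\lesssim\|f\|_{L^a_xL^b_t}.$$
Since $M$ gains $\frac23$ of a derivative, in case (i) we obtain
$$\sup_x\|Rf(x)\|_{H^{(s+1)/3}}\lesssim\|f\|_{\mathcal N}.\tag{3.8}$$
In case (ii), (3.8) follows by applying the same argument to $\langle D_t\rangle^{s/3}f$, because $\gamma(2,2)=0$.

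Suppose $a<r$. We use the Christ–Kiselev decomposition. Normalize $\|f\|_{\mathcal N}=1$ and let $\Psi(x)=\|1_{(-\infty,x)}f\|_{\mathcal N}^a$. For a dyadic interval $Q=(l2^{-n},(l+1)2^{-n}]\subset(0,1]$, let $I_Q^-$ and $I_Q^+$ be the preimages under $\Psi$ of its left and right halves, and put $x_Q=\sup I_Q^-$.

Each pair $(y,x)$ with $0<\Psi(y)<\Psi(x)$ lies in exactly one set $I_Q^-\times I_Q^+$. Moreover, $f$ vanishes almost everywhere on each level set of $\Psi$. By the semigroup property,
$$Rf(x)=\sum_Q1_{I_Q^+}(x)\,E(x-x_Q)\big[R(1_{I_Q^-}f)(x_Q)\big].$$
By (3.1) and (3.8), each term has $L^r_xL^q_t$ norm $O(|Q|^{1/a})$. The $2^n$ terms with $|Q|=2^{-n}$ have disjoint supports in $x$. The total is therefore $\lesssim\sum_n2^{n/r-n/a}<\infty$.

The only remaining case is (ii) with $r=2$. By Cauchy–Schwarz,
$$\|Rf_N(x)\|_{L^q_t}^2\lesssim N^2\int_0^\infty e^{2\epsilon z/N^2}\|E(z)M(D_t)f_N(x-z)\|_{L^q_t}^2\,dz .$$
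Integrating in $x$ and using (3.5), we get
$$\|Rf_N\|_{L^2_xL^q_t}\lesssim N\cdot N^{1-\gamma(2,q)}\cdot N^{-2}\|f_N\|_{L^2_{x,t}}\le N^s\|f_N\|_{L^2_{x,t}}.$$
Now apply (F3). ∎

## 4. The linear problem

A subscript $T$ indicates that the time interval is $(0,T)$.

**Proposition 6.** *Let $|s|<\frac12$ and $0<T\le1$. Let $\mathcal N_T$ be either*

*(i) $L^a_xL^b_T$, with $(a',b')$ admissible and $\gamma(a',b')\ge s$, or*

*(ii) $L^1_TH^s(\Omega)$.*

*For $d\in\mathcal D^s$ and $f\in\mathcal N_T$ there is a unique $u=W(d,f)\in Z^s_T$ with $\mathcal Lu=f$ and data $d$. It satisfies*
$$\|u\|_{Z^s_T}+\|u\|_{L^r_xL^q_T}\lesssim\|d\|_s+\|f\|_{\mathcal N_T}\tag{4.1}$$
*for every admissible $(r,q)$ with $\gamma(r,q)\ge-s$, provided $r>a$ in case (i). In case (ii) with $s>0$, the norm $\|u\|_{L^6_TL^\infty_x}$ obeys the same bound. The constants do not depend on $T$.*

*Proof.* Extend $u_0$ and $f$ by zero. We construct $u$ on $[0,1]$ and then restrict it. In the first two steps we take smooth, rapidly decaying inputs. The general case, including the continuity and decay required in $Z^s_1$, follows by density.

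*Free evolution.* Take $\zeta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$, and put $\zeta_1=\zeta'+10\zeta$. Then
$$\zeta(t)S(t)u_0=G[\zeta_1(t)S(t)u_0].$$
Since $\langle\xi^3-c\xi\rangle\sim\langle\xi\rangle^3$, Plancherel's theorem gives
$$\|\zeta_1Su_0\|^2_{L^2_xH^{s/3}_t}\sim\iint\langle\tau\rangle^{2s/3}|\hat\zeta_1(\tau-\xi^3+c\xi)|^2|\hat u_0(\xi)|^2\,d\tau\,d\xi\lesssim\|u_0\|_{H^s}^2 .$$
Lemma 5(ii) and the unitarity of $S$ now give, on the line,
$$\|Su_0\|_{Z^s_1}+\|Su_0\|_{L^r_xL^q_1}\lesssim\|u_0\|_{H^s}\qquad\text{if }\gamma(r,q)\ge-s.\tag{4.2}$$
In particular $\|Su_0\|_{L^6_xL^6_1}\lesssim\|u_0\|_{H^{-1/6}}$. Applying (3.6) to the spatial dyadic pieces of $u_0$ and summing gives the $L^6_tL^\infty_x$ bound for $s>0$.

*Duhamel term.* Let $Df(t)=\int_0^tS(t-t')f(t')\,dt'$. In case (i), take $f\in C_c^\infty(\mathbb R\times(0,1))$. By (3.7), $Df=e^{10t}G(e^{-10t}f)$, so Lemma 5(i) bounds the mixed norm and the traces. The dual of (4.2), for the pair $(a',b')$ and regularity $-s$, gives
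$$\sup_t\|Df(t)\|_{H^s}\lesssim\|f\|_{L^a_xL^b_1}.$$
In case (ii), all bounds follow from those for $S$ by Minkowski's inequality. The cutoff $1_{t>t'}$ is harmless in the trace norms by (F1).

Thus $U=Su_0+Df$ has the required properties when $\Omega=\mathbb R$.

*Boundary correction.* For $j\in J$ put
$$h_j=1_{(0,1)}\,e^{-10t}\big(g_j-\partial_x^jU(0,\cdot)\big).$$
By (F1), its norm in $H^{(s+1-j)/3}(\mathbb R)$ is bounded by the right side of (4.1). On $\mathbb R_+$ set $V=e^{10t}E_0(x)h_0$. On $\mathbb R_-$ set
$$V=e^{10t}\big(E_1(-x)w_1+E_2(-x)w_2\big),\qquad\hat w_1=\frac{\hat h_1-k_2\hat h_0}{k_1-k_2},\quad w_2=h_0-w_1 .$$
By Lemma 3, $w_1,w_2\in H^{(s+1)/3}$, with the same bound.

In both cases $\mathcal LV=0$ and $\partial_x^jV(0,\cdot)=e^{10t}h_j$ for $j\in J$. The trace properties follow from Plancherel's theorem and dominated convergence, and the other bounds follow from Lemma 4.

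The multipliers acting on the $h_j$ are bounded and holomorphic for $\operatorname{Re}\lambda\ge10$. By the Paley–Wiener theorem, $V=0$ for $t<0$. By the continuity in (3.2), $V(\cdot,0)=0$. Hence $u=U|_\Omega+V$ is the required solution.

*Uniqueness.* Let $u\in Z^s_T$ have zero data and satisfy $\mathcal Lu=0$. Its extension by zero to $t<0$ still solves the equation. Convolve it in time with a mollifier supported in $(0,\epsilon)$. The result $u^\epsilon$ lies in $C^\infty((-\infty,T];H^s(\Omega))$ and satisfies
$$(\partial_x^3+c\partial_x+10)u^\epsilon=10u^\epsilon-u^\epsilon_t .$$
The operator on the left has no purely imaginary characteristic root. Its inverse on the line therefore gains three derivatives, and its tempered null solutions on a half-line decay exponentially. Iterating, we find that $u^\epsilon$ is smooth in $t$ with values in every $H^l(\Omega)$.

The continuity in $x$ required in $Z^s_T$ gives $\partial_x^ju^\epsilon(0,t)=0$ for $j\in J$. By (2.2), $\frac d{dt}\|u^\epsilon\|_{L^2}^2$ equals $-|u^\epsilon_x(0,t)|^2$ on $\mathbb R_+$ and equals $0$ on the other two domains. Hence $u^\epsilon=0$, and so $u=0$. ∎

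By uniqueness, $W(d,f)$ does not depend on the exponents used to construct it.

## 5. Proof of Theorem 1

Put $m=p+1$.

**Lemma 7.** *Suppose $s_*\le s<\frac12$ and $s\le p$. There are $a,b\in[1,2]$ such that $(a',b')$ and $(r,q)=(ma,mb)$ are admissible and*
$$\gamma(a',b')\ge s,\qquad\gamma(r,q)\ge-s .$$
*The second inequality is strict if $s>s_*$. If $s=s_*$, then $(r,q)=(r_*,q_*)$.*

*Proof.* Define
$$\nu_1=\frac{9-4s}{10},\qquad\nu_2=\frac m2,\qquad\nu_3=\frac{4m-4s-1}6,\qquad\nu=\min_i\nu_i,$$
$$\mu_0=\frac{4s+1+6\nu}8,\qquad\mu=\max\{\tfrac12,\mu_0\},\qquad a=\frac1\mu,\quad b=\frac1\nu .$$
Since $-\frac14\le s\le p$ and $s<\frac12$, we have $\frac12\le\nu\le\min\{1,\frac m2\}$. The inequalities $\nu\le\nu_1$ and $\nu\le\nu_3$ are equivalent to $\mu_0\le\frac{4+s}5$ and $\mu_0\le\frac m2$, respectively. Hence $a,b\in[1,2]$ and $r,q\in[2,\infty)$. Also, $b=1$ forces $s=-\frac14$ and $a=\frac43$. So both pairs are admissible. From (2.3),
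$$\gamma(a',b')=\min\Big\{\frac72-\mu-3\nu,\ \ 2\mu-\frac{3\nu}2-\frac14\Big\},$$
$$\gamma(r,q)=\min\Big\{\frac{\mu+3\nu}m-\frac12,\ \ \frac14-\frac{2\mu-3\nu/2}m\Big\}.$$

Suppose first that $\mu_0\ge\frac12$. Then $2\mu-\frac32\nu=s+\frac14$ and $\mu+3\nu\le\frac72-s$, with equality if $\nu=\nu_1$. Thus $\gamma(a',b')=s$. The second entry of $\gamma(r,q)$ equals
$$-s+\frac pm\Big(s+\frac14\Big).$$
If $\nu=\nu_2$ or $\nu=\nu_3$, then $q=2$ or $r=2$, so this entry is the minimum. If $\nu=\nu_1$, the first entry equals
$$-s+\frac pm\Big(s-\frac12+\frac3p\Big).$$
Both expressions are at least $-s$, and strictly larger if $s>s_*$.

Suppose next that $\mu_0<\frac12$. Then $\nu\ne\nu_1,\nu_3$, so $a=2$ and $(r,q)=(2m,2)$. Both minima are attained at the second entry, and
$$\gamma(a',b')>2\mu_0-\tfrac32\nu-\tfrac14=s,\qquad\gamma(r,q)=\frac pm\ge-s .$$
The last inequality is strict if $s>s_*$.

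Substituting $s=s_*$ in the definitions gives the table in Section 1. ∎

With these exponents let $Y_T=L^r_xL^q_T$, and note that $r>a$. Hölder's inequality gives
$$\|F(u)-F(v)\|_{L^a_xL^b_T}\lesssim\big(\|u\|_{Y_T}+\|v\|_{Y_T}\big)^p\|u-v\|_{Y_T}.\tag{5.1}$$

### Uniqueness

Use Lemma 7 with $s=s_*$, so that $Y_T=X_T$. Two solutions with the same data satisfy $u-v=W(0,F(u)-F(v))$.

Let $[0,t_0]$ be the largest interval on which they agree, and suppose $t_0<T$. Put $I=(t_0,t_0+\epsilon)$. By (4.1) and (5.1),
$$\|u-v\|_{L^r_xL^q_I}\lesssim\big(\|u\|_{L^r_xL^q_I}+\|v\|_{L^r_xL^q_I}\big)^p\|u-v\|_{L^r_xL^q_I}.$$
Since $r,q<\infty$, the first factor on the right tends to zero with $\epsilon$. Thus $u=v$ on $I$ for small $\epsilon$, a contradiction.

### Existence and dependence when $s\le p$

By (4.1) and (5.1) there is $\eta>0$, independent of $T$, with the following property. If
$$\|W(d,0)\|_{Y_T}<\eta,\tag{5.2}$$
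then $u\mapsto W(d,F(u))$ is a contraction, with constant $\frac12$, of the closed ball of radius $2\eta$ in $Y_T$.

The same estimates show that the fixed point lies in $Z^s_T$ and is a Lipschitz function of $d$ on the set (5.2). It also lies in $X_T$, because $\gamma(r_*,q_*)\ge-s_*\ge-s$ and $r_*>2\ge a$.

For any $d$, dominated convergence gives (5.2) for small $T$. The condition is open in $d$. This proves parts 2 and 3, including the case of large critical data.

For part 4, suppose first that $s>s_*$. Then $\gamma(r,q_1)\ge-s$ for some finite $q_1>q$, and hence
$$\|W(d,0)\|_{Y_T}\lesssim T^{1/q-1/q_1}\|d\|_s .$$

Now suppose $s=s_*$ and $p<4$, so that $s<0$. Put $u=W(d,0)$ and $\rho=T^{1/3}$. The function $u(\rho x,\rho^3t)$ solves the linear problem on $[0,1]$ with coefficient $c\rho^2$.

Its data have norm $\lesssim\rho^{s-1/2}\|d\|_s$. For $u_0(\rho\,\cdot)$ and $\rho g_1(\rho^3\cdot)$, whose Sobolev indices are negative, this follows from $\langle\theta\xi\rangle\ge\theta\langle\xi\rangle$ for $0<\theta\le1$. For $g_0(\rho^3\cdot)$ it follows from scaling and the inequality $\|g\|_{H^\sigma(0,1)}\lesssim\|g\|_{\dot H^\sigma(\mathbb R)}$, valid for $0<\sigma<\frac12$. Therefore (4.1) gives
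$$\|W(d,0)\|_{Y_T}\lesssim\rho^{\frac1r+\frac3q-\frac12+s}\|d\|_s .$$
The table shows that $\frac2r+\frac1q>\frac12$. So $\frac1r+\frac3q-\frac12>\gamma(r,q)\ge-s$, and the exponent is positive.

In both cases (5.2) holds on any given ball once $T$ is small.

### Existence and dependence when $p<s<\frac12$

Here the real derivative $DF$ is Hölder continuous of order $p$ and vanishes at $0$. Write $F(u(x))-F(u(y))$ as the integral of $DF$ along the segment from $u(y)$ to $u(x)$. Inserting this in the Gagliardo norm gives
$$\|F(u)-F(v)\|_{H^s}\lesssim\|u\|_\infty^p\|u-v\|_{H^s}+\|u-v\|_\infty^p\|v\|_{H^s}.\tag{5.3}$$

Fix a ball of data. If $u$ and $v$ have norm at most $K$ in $L^\infty_TH^s\cap L^6_TL^\infty_x$, then
$$\|F(u)\|_{L^1_TH^s}\lesssim T^{1-p/6}K^{p+1},\qquad\|F(u)-F(v)\|_{L^1_TL^2}\lesssim T^{1-p/6}K^p\|u-v\|_{L^\infty_TL^2}.\tag{5.4}$$
Following Kato [11], give this set of functions the metric of $L^\infty_TL^2$. It is complete by weak lower semicontinuity of the norms.

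Choose $K$ large and then $T$ small. By Proposition 6(ii), at regularities $s$ and $0$, the map $u\mapsto W(d,F(u))$ is a contraction of this set. Its fixed point lies in $Z^s_T\cap X_T$ by the same proposition.

Let $u,v$ be two such solutions whose data differ by $\Delta$ in $\mathcal D^s$. We now allow constants to depend on $K$. By (4.1) and (5.4), $F(u)-F(v)$ is $O(\Delta)$ in $L^1_TL^2$ and $O(1)$ in $L^1_TH^s$. By interpolation it is $O(\Delta^{1/2})$ in $L^1_TH^{s/2}$. Proposition 6 at regularity $s/2$ then gives
$$\|u-v\|_{L^6_TL^\infty_x}\lesssim\Delta^{1/2}.$$
Insert (5.3) in (4.1) and absorb the first term, which is possible for small $T$. This yields $\|u-v\|_{Z^s_T}\lesssim\Delta^{p/2}$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

### Reduction to the line

We will construct the examples on $\mathbb R$ with $c=0$. They will be solutions of the Duhamel equation with $u_0\in C_c^\infty$ and $F(u)\in L^1_TH^{s_*}$.

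This suffices. Replacing $x$ by $x-ct$ restores $c$, and Proposition 6 places the solution in $Z^{s_*}_T\cap X_T$. Translate it a distance $x_0$ into $\Omega$ and restrict it. The result solves the half-line problem with its own traces, extended by zero in time, as boundary data.

As $x_0\to\infty$, these boundary data tend to zero in $H^{(s_*+1-j)/3}$, by the $C_0$ property and (F1). By (4.1), the half-line linear solution with the same data differs from the restricted free solution by $o(1)$ in $Z^{s_*}_T$. Finally, the $H^s(\Omega)$ norm of the translate of a fixed function tends to its $H^s(\mathbb R)$ norm, as one sees by testing against $C_c^\infty$ functions. So each conclusion transfers if $x_0$ is taken large enough for each $n$.

Fix $0\le\phi\in C_c^\infty(\mathbb R)$ with $\phi\ne0$. If $L=N^\ell$ with $\ell>-1$, then for $\psi\in C_c^\infty$ and any real $\sigma$, the rapid decay of $\hat\psi$ gives
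$$\|e^{iNx}\psi(x/L)\|_{H^\sigma}=(1+o(1))N^\sigma L^{1/2}\|\psi\|_2\qquad(N\to\infty).\tag{6.1}$$

### The range $s<\max\{-\frac14,\frac12-\frac3p\}$

Choose $\ell>-1$ such that
$$-s-\frac\ell2>\max\Big\{0,\frac{1-2\ell}p\Big\}.$$
One can take $\ell=\frac12$ if $s<-\frac14$, and $\ell$ close to $-1$ if $s<\frac12-\frac3p$. Fix $\varepsilon>0$, and put $L=N^\ell$ and $\Lambda=\varepsilon N^{-s}L^{-1/2}$. The function
$$u(x,t)=\Lambda e^{i(Nx+N^3t)}\,w\Big(\frac{x+3N^2t}L,\Lambda^pt\Big)$$
solves (2.1) exactly when $w(y,\theta)$ solves
$$w_\theta+3i\epsilon_1w_{yy}+\epsilon_2w_{yyy}=F(w),\qquad\epsilon_1=\frac N{L^2\Lambda^p},\quad\epsilon_2=\frac{\epsilon_1}{NL}.\tag{6.2}$$
By the choice of $\ell$, we have $\Lambda\to\infty$ and $\epsilon_1,\epsilon_2\to0$ as $N\to\infty$.

Suppose the solution $z$ of $z_\theta=F(z)$, $z(0)=\phi$, is bounded on $[0,\theta_0]$. We claim that for large $N$, (6.2) has a solution on $[0,\theta_0]$ with $w(0)=\phi$, bounded in $H^1$, and that $w\to z$ in $C([0,\theta_0];L^2)$.

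Replace $F$ by a globally Lipschitz function that agrees with it on the disc of radius $\|z\|_\infty+1$. The modified equation has a global $L^2$ flow with Lipschitz constant $e^{C\theta}$, uniformly in $\epsilon_1,\epsilon_2$. Comparing a solution with its translates gives $\|w(\theta)\|_{H^1}\le e^{C\theta}\|\phi\|_{H^1}$, and likewise for $z$.

The linear groups in (6.2) converge to the identity, uniformly on compact subsets of $L^2$ and on bounded time intervals. Duhamel's formula and Gronwall's inequality therefore give $w\to z$ in $C([0,\theta_0];L^2)$. The $H^1$ bound upgrades this to uniform convergence. So the modification is inactive for large $N$, which proves the claim. In particular $F(u)\in L^\infty_tH^1$, as the reduction requires.

Put $t_N=\theta_0\Lambda^{-p}$, so that $t_N\to0$. Let $\tilde u,\tilde z$ be obtained in the same way from a profile $\tilde\phi$. By (6.1),
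$$\|u(0)\|_{H^s}\to\varepsilon\|\phi\|_2,\qquad\|u(0)-\tilde u(0)\|_{H^s}\to\varepsilon\|\phi-\tilde\phi\|_2 .$$
Testing against translates of $e^{iNx}\psi(x/L)$, and using (6.1) with $\sigma=-s$, gives
$$\liminf_{N\to\infty}\|u(t_N)-\tilde u(t_N)\|_{H^s}\ge\varepsilon\|z(\theta_0)-\tilde z(\theta_0)\|_2 .\tag{6.3}$$

For (a), $\kappa$ is real and $z=\phi e^{-i\kappa\theta\phi^p}$. Take $\tilde\phi=(1+\frac1n)^{1/p}\phi$ and $\theta_0=n$. As $n\to\infty$, the right side of (6.3) tends to
$$\varepsilon\|\phi(1-e^{-i\kappa\phi^p})\|_2>0 .$$
Choose $N$ large for each $n$. Since $\varepsilon$ is arbitrary, this proves (a).

For (b), let $\tilde u$ be the linear solution with the same data as $u$. Then (6.3) holds with $\tilde z\equiv\phi$. Fix a small $\theta_0$ with $z(\theta_0)\ne\phi$, take $\varepsilon=1/n$, and choose $N$ large for each $n$. This proves (b).

### The range $p<2$, $s<-\frac p{p+1}$

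We prove (c). On the line it implies (a), with $\tilde u_n=0$, and also (b). This covers all remaining $s<s_*$, since these occur only for $p<\frac13$.

*Step 1: a resonant free wave.* Let $\xi_1=\frac{\sqrt5-1}2$, $\xi_2=\frac{\sqrt5+1}2$ and $\theta_j=\xi_jNx+\xi_j^3N^3t$. Since $\xi_2-\xi_1=1$ and $\xi_2^3-\xi_1^3=4$, we have
$$2(\theta_2-\theta_1)=2Nx+(2N)^3t .$$
Hence
$$P(\theta_1,\theta_2)=e^{i\theta_1}+b\,e^{i\theta_2}+\eta\,e^{2i(\theta_2-\theta_1)}$$
is a sum of three free waves with frequencies comparable to $N$.

We claim that, for suitable $b,\eta>0$, the mean $\bar F$ of $F(P)$ over $\mathbb T^2$ is nonzero. Use the coordinates $\theta_1$ and $\vartheta=\theta_2-\theta_1$. At $\eta=0$ we have $P=e^{i\theta_1}(1+be^{i\vartheta})$, so the mean of $|P|^pP$ vanishes. The $\eta$-derivative of $|P|^pP$ at $\eta=0$ is
$$\Big(1+\frac p2\Big)|P|^pe^{2i\vartheta}+\frac p2|P|^{p-2}P^2e^{-2i\vartheta}.$$
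The second term has mean zero in $\theta_1$. By the binomial series, the first has mean
$$\Big(1+\frac p2\Big)\binom{p/2}2b^2+O(b^4).$$
This is nonzero for small $b$, because $0<p<2$. Fixing such a $b$ and then a small $\eta$ proves the claim.

*Step 2: the data.* Let $\rho=2(p+1)$. Choose $\ell>2$ with $s+\ell p/\rho<0$, and put $L=N^\ell$. For constants $K$ and $T\le1$ to be chosen, set
$$v(x,t)=KL^{-1/\rho}\phi(x/L)P(\theta_1,\theta_2),\qquad u_0=v(\cdot,0).$$
Below, $o(1)$ refers to $N\to\infty$ with $K,T$ fixed. Implicit constants do not depend on $K,T,N$. By (6.1),
$$\|u_0\|_{H^s}\lesssim KN^{s+\ell p/\rho}=o(1).$$

For $|k|\lesssim N$ we have
$$S(t)\big[e^{ikx}\phi(x/L)\big]=e^{i(kx+k^3t)}\phi_{k,t}(x/L),\qquad\hat\phi_{k,t}(\xi)=e^{it((k+\xi/L)^3-k^3)}\hat\phi(\xi).$$
Since $N^2/L\to0$, we have $\phi_{k,t}\to\phi$ in $H^1$, uniformly for $|t|\le1$. Consequently, in $L^\rho=L^\rho(\mathbb R\times(0,T))$,
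$$\|Su_0-v\|_{L^\rho}=o(1),\qquad\|v\|_{L^\rho}\lesssim KT^{1/\rho}.$$

*Step 3: the solution.* Since $2<\rho<6$, we have $\gamma(\rho,\rho)\ge0$. Proposition 6(ii) gives
$$\|Df\|_{L^\rho}\lesssim\|f\|_{L^1_TL^2}\le T^{1/2}\|f\|_{L^2_{x,t}}.$$
Suppose that $\epsilon_0:=T^{1/2}(KT^{1/\rho})^p$ is small. For large $N$, the map $u\mapsto Su_0+D(F(u))$ is then a contraction of a ball of radius $CKT^{1/\rho}$ in $L^\rho$. Its fixed point has $F(u)\in L^1_TL^2\subset L^1_TH^{s_*}$, and
$$\|u-v\|_{L^\rho}\lesssim\epsilon_0KT^{1/\rho}+o(1).$$
By Hölder's inequality,
$$\|F(u)-F(v)\|_{L^1_TL^2}\lesssim\epsilon_0TK^{p+1}+o(1).\tag{6.4}$$

*Step 4: the low-frequency output.* Let $\psi=L^{-1/2}\phi(x/L)$. Then $\|\psi\|_{H^{-s}}\lesssim1$, and $\|S(t)\psi-\psi\|_2=o(1)$ uniformly for $|t|\le1$. Duhamel's formula, the bound on $\|u_0\|_{H^s}$ and (6.4) give
$$\langle u(T),\psi\rangle=K^{p+1}\int_0^T\!\!\int\phi(y)^{p+2}F(P)\big|_{x=Ly}\,dy\,dt+O(\epsilon_0TK^{p+1})+o(1).$$

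The vectors $(\xi_1,\xi_1^3)$ and $(\xi_2,\xi_2^3)$ are linearly independent. So every nonconstant character of $\mathbb T^2$ oscillates rapidly in $y$ or in $t$. Approximate $F(P)$ uniformly by trigonometric polynomials and apply the Riemann–Lebesgue lemma. The double integral then tends to $T\bar F\int\phi^{p+2}$, which is nonzero. For $\epsilon_0$ small and $N$ large, we conclude that
$$\|u(T)\|_{H^s}\gtrsim TK^{p+1}.$$

Finally, take $K=T^{-\sigma}$ with
$$\frac1{p+1}<\sigma<\frac1{2p}+\frac1{2(p+1)}.$$
As $T\to0$ we have $\epsilon_0\to0$ and $TK^{p+1}\to\infty$. Taking $T=t_n=1/n$, and then $N$ large for each $n$, proves (c). ∎

## References

1. A. Alkın, D. Mantzavinos, T. Özsarı, *Local well-posedness of the higher-order nonlinear Schrödinger equation on the half-line: single-boundary condition case*, Stud. Appl. Math. 152 (2024), 203–248; arXiv:2305.18202.
2. A. Alkın, D. Mantzavinos, T. Özsarı, *Local well-posedness of the higher-order nonlinear Schrödinger equation on the half-line: the case of two boundary conditions*, arXiv:2609.03558.
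3. J. Bona, S. M. Sun, B.-Y. Zhang, *A non-homogeneous boundary-value problem for the Korteweg–de Vries equation in a quarter plane*, Trans. Amer. Math. Soc. 354 (2002), 427–490.
4. R. Carles, E. Dumas, C. Sparber, *Geometric optics and instability for NLS and Davey–Stewartson models*, J. Eur. Math. Soc. 14 (2012), 1885–1921.
5. X. Carvajal, *Local well-posedness for a higher order nonlinear Schrödinger equation in Sobolev spaces of negative indices*, Electron. J. Differential Equations 2004, No. 13.
6. X. Carvajal, M. Panthee, *Sharp global well-posedness for the cubic nonlinear Schrödinger equation with third order dispersion*, arXiv:2303.02435.
7. M. Christ, J. Colliander, T. Tao, *Ill-posedness for nonlinear Schrödinger and wave equations*, arXiv:math/0311048.
8. M. Christ, A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001), 409–425.
9. J. Colliander, C. Kenig, *The generalized Korteweg–de Vries equation on the half line*, Comm. Partial Differential Equations 27 (2002), 2187–2266.
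10. A. Faminskii, *Global weak solutions of an initial-boundary value problem on a half-line for the higher order nonlinear Schrödinger equation*, arXiv:2307.13335.
11. T. Kato, *On nonlinear Schrödinger equations*, Ann. Inst. H. Poincaré Phys. Théor. 46 (1987), 113–129.
12. C. Kenig, G. Ponce, L. Vega, *Well-posedness and scattering results for the generalized Korteweg–de Vries equation via the contraction principle*, Comm. Pure Appl. Math. 46 (1993), 527–620.
13. C. Kenig, A. Ruiz, *A strong type (2,2) estimate for a maximal operator associated to the Schrödinger equation*, Trans. Amer. Math. Soc. 280 (1983), 239–246.
14. E. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
15. H. Triebel, *Interpolation Theory, Function Spaces, Differential Operators*, North-Holland, 1978.
16. Y. Xie, S. Li, *Lower regularity well-posedness for a higher-order Schrödinger equation with cubic nonlinearities on the half-line*, arXiv:2610.02747.
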